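\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Pt}{\mathbb{P}'_n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wh}{\widehat}
\allowdisplaybreaks

\begin{document}

\title{\bf Functional Regression over an Unlimited Number of Blocks: Efficient Pointwise and Simultaneous Inference through Local Combination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Partitioning a long outcome series into $J$ blocks makes functional regression feasible for wearable device data on $N$ subjects. Manschot and Hector showed that combining the blocks by the generalized method of moments gives efficient, asymptotically normal estimators of finitely many coefficients when $J^7/N\to0$. We remove the growth condition and extend the result to the whole curve. We propose a cross-fitted estimator that combines only the blocks in a window around each coefficient. Its confidence intervals are asymptotically valid for every sequence $J$, with no assumption that the dependence between blocks decays. For the functional parameter, it attains the efficiency bound of all $J$ blocks whenever the range $\ell$ of that dependence is $o(N)$. If also $\log J=o(N)$ and the errors are sub-exponential, its maximum error over the whole curve is optimal, constant included. Matching lower bounds show that no estimator can weaken either $\ell=o(N)$ or $\log J=o(N)$.
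\end{abstract}

\noindent{\it Keywords:} Cross-fitting, Divide and conquer, Generalized method of moments, Minimax lower bound, Simultaneous confidence band.

\section{Introduction}\label{s:intro}

Accelerometers, glucose monitors and similar devices record for as long as they are worn, so the length of a record is not tied to the number of subjects in a study. A standard model for such records is
\begin{equation}\label{eq:model}
\E\{Y_i(t)\mid \text{covariates of subject } i\}=h\{X_i(t)^\top\beta(t)+Z_i(t)^\top\eta\},\qquad i=1,\dots,N,
\end{equation}
with functional effects $\beta(t)\in\R^q$ and scalar effects $\eta\in\R^p$. \citet{MH} cut the time axis into $J$ blocks and estimate a polynomial piece of $\beta$ in each block by quadratic inference functions \citep[QIF,][]{QLL}. They then join the pieces by a constrained generalized method of moments \citep[GMM,][]{Hansen}. Their Theorem 4 states that any fixed number of coefficients is asymptotically normal, with the optimal GMM variance, provided that $J^7/N\to0$. Their simultaneous bands rest on theory for fixed $J$. Yet their analysis of the National Health and Nutrition Examination Survey has $J=168$ and $N=2772$, so that $N^{1/7}\approx3$.

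General theory for many estimating equations also ties the dimension to the sample size. \citet{HS20} study distributed GMM with a diverging number of blocks. For a parameter of fixed dimension, \citet{DIN} obtain efficiency with a number of moments that is roughly $o(N^{1/2})$. \citet{Wang} treats generalized estimating equations with $o(N^{1/3})$ parameters; see \citet{CCC} and \citet{GN} for more general systems. Regularized GMM \citep{BCCHK,CK} allows the dimension to exceed $N$, under sparsity assumptions and restrictions on the logarithm of the dimension. Simultaneous inference based on high-dimensional central limit theorems \citep{CCK} requires a power of that logarithm, larger than one, to be $o(N)$.

In this paper we show that pointwise efficiency is limited by the range of the dependence between blocks, and not by their number. We make three contributions.
(i) We construct an estimator that is asymptotically normal for arbitrary $J$. It is efficient when the dependence has range $\ell=o(N)$. It is also efficient, with no decay of dependence, when $J=o(N)$ or when the process is periodic.
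(ii) We determine its maximum error over the whole curve to first order when $\ell+\log J=o(N)$, and obtain simultaneous bands of optimal width.
(iii) We prove that the conditions $\ell=o(N)$ and $\ell+\log J=o(N)$ are necessary, whatever the estimator.
Some change to the estimator of \citet{MH} is unavoidable, because the sample covariance that it inverts is singular once there are more moments than subjects.

Several of our tools come from elsewhere. Estimating GMM weights on a separate sample goes back at least to \citet{AS}, and exchanging the roles of the samples is cross-fitting \citep{DML}. We stack the full extended scores as \citet{HS22} do, and use the loss of \citet{Huber}. That least squares needs only a lower bound on the empirical quadratic form is an idea of \citet{Oliveira}, among others. Our localization argument is in the spirit of the decay bounds of \citet{DMS} and of covariance banding \citep{BL}. Exact constants for the uniform norm in nonparametric regression originate with \citet{Korostelev}.

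Section \ref{s:setup} gives the notation and a running example. Section \ref{s:est} defines the estimator, and Section \ref{s:theory} states the results. Section \ref{s:disc} discusses their scope. All proofs are in the Appendix.

\section{Problem Setup}\label{s:setup}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $e_k$ for the $k$th coordinate vector. Edges $c_0<\dots<c_J$ define the blocks. As in \citet{MH}, $h$ is the inverse of a canonical link, and $\beta_u$ is a polynomial of degree at most $d_u$ in $t-c_{j-1}$ on block $j$. The pieces join in the class $C^v$, where $0\le v<\min_u d_u$. The integers $p,q,d_u$ are fixed.

Let $\theta_j\in\R^r$ collect the polynomial coefficients $\gamma_j$ of block $j$ and a copy $\eta_j$ of $\eta$, and let $\theta=(\theta_j)_{j=1}^J$. The true value $\theta_0$ lies in the subspace
\[
\cL=\{\theta\in\R^{rJ}:\ \eta_1=\dots=\eta_J\text{ and every }\beta_u\text{ is }C^v\}.
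\]
We fix $u$ and write $\beta_u(t)=a_t^\top\theta$, where $a_t$ is supported on the block containing $t$.

In block $j$, subject $i$ has outcomes $Y_{ij}\in\R^{M_{ij}}$ and a design matrix $W_{ij}$ such that, by \eqref{eq:model}, $\varepsilon_{ij}=Y_{ij}-h(W_{ij}\theta_{j0})$ has conditional mean zero. Put $A_{ij}(\theta_j)=\mathrm{diag}\,h'(W_{ij}\theta_j)$. The extended score of the QIF is
\[
g_{ij}(\theta_j)=U_{ij}(\theta_j)\{Y_{ij}-h(W_{ij}\theta_j)\}.
\]
Here $U_{ij}$ stacks the matrices $W_{ij}^\top A_{ij}^{1/2}R_{l,ij}A_{ij}^{-1/2}$, $l=1,2,\dots$, for known basis matrices $R_{l,ij}$ of zeros and ones with $R_{1,ij}=I$. Let $g_i(\theta)$ stack the $g_{ij}(\theta_j)$, and put
\[
g_i=g_i(\theta_0),\quad V=\E(g_ig_i^\top),\quad \|w\|_V^2=w^\top Vw,\quad D_j=\E\{U_{ij}(\theta_{j0})A_{ij}(\theta_{j0})W_{ij}\}.
\]
Let $D$ be block diagonal with blocks $D_j$, and let the columns of $\tilde R$ be a basis of $\cL$. Hansen's bound is $\Sigma=\tilde R(\tilde R^\top D^\top V^{-1}D\tilde R)^{-1}\tilde R^\top$. By the Gauss--Markov theorem,
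\begin{equation}\label{eq:bound}
\sigma^2(a):=a^\top\Sigma a=\min\{\|w\|_V^2:\ D^\top w-a\in\cL^\perp\}.
\end{equation}
We call $w$ \emph{admissible} for $a$ if it meets the constraint in \eqref{eq:bound}. The minimizer $w(a)$ is linear in $a$.

\citet{MH} retain only $r$ linear combinations of each $g_{ij}$. Their asymptotic variance is therefore the minimum in \eqref{eq:bound} over a smaller set. It is never below $\sigma^2(a)$, and it equals $\sigma^2(a)$ under working independence.

\textit{Broken Stick Example}: We extend their running example from two pieces to $J$. Take the identity link, $X_i=1$, $p=0$, $d_1=1$, $v=0$, common sampling times and working independence. Lines fitted separately in adjacent blocks leave a gap at their common edge, and this gap has mean zero. The weights in \eqref{eq:bound} subtract from the block estimate of $\beta_1(t)$ its population regression on all $J-1$ gaps. For large $J$ this regression has more regressors than there are subjects.

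\section{Distributed and Combined Estimation}\label{s:est}

Let $N=2n$, discarding one subject if necessary. Split the subjects into a training half and an evaluation half, with averages $\Pt$ and $\Pn$ respectively. The estimator has two tuning parameters: a window radius $b\ge1$ and a threshold $\tau\in(0,\infty]$.

\subsection{Distributed Step}

Let $h_0'=h$, and let $K$ be a bound on the $|\theta_{j0}|$. In each block compute a working-independence estimate and a sensitivity matrix,
\[
\theta_j^\circ\in\arg\max_{|\theta_j|\le K}\Pt\{Y_{ij}^\top W_{ij}\theta_j-\mathbf 1^\top h_0(W_{ij}\theta_j)\},\qquad
\wh D_j=\Pt\{U_{ij}(\theta_j^\circ)A_{ij}(\theta_j^\circ)W_{ij}\}.
\]
Each block returns $\theta_j^\circ$, $\wh D_j$ and the scores $g_{ij}(\theta_j^\circ)$. We assemble $\theta^\circ$ and $\wh D$ in the same way as $\theta$ and $D$.

\subsection{Combination Step}

The window of block $j$ is $\cW_j=\{j'\in\{1,\dots,J\}:|j'-j|\le b\}$. Let $\phi_\tau(y)=y^2$ for $|y|\le\tau$ and $\phi_\tau(y)=2\tau|y|-\tau^2$ otherwise. For $a$ supported on a window $\cW$, let $\wh w$ minimize
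\begin{equation}\label{eq:weights}
Q_\tau(w)=\Pt\,\phi_\tau\{w^\top g_i(\theta^\circ)\}\quad\text{over }w\text{ supported on }\cW\text{ with }\wh D^\top w-a\in\cL^\perp .
\end{equation}
We take the minimizer of least norm, and $\wh w=0$ if the constraint cannot be met. We estimate $a^\top\theta_0$ by
\begin{equation}\label{eq:onestep}
\wh w^\top\{\wh D\theta^\circ+\Pn g_i(\theta^\circ)\},
\end{equation}
averaged over the two assignments of the halves. Do this for every $a=e_k$, using the window of the block that contains coordinate $k$. Call the weights $\wh w_k$ and the vector of estimates $\widetilde\theta$.

Each problem \eqref{eq:weights} is convex and has dimension $O(b)$, so the total cost is linear in $J$. For $\tau=\infty$, \eqref{eq:onestep} is the closed-form one-step GMM estimator on the window.

\textit{Broken Stick Example continued}: We regress on the at most $2b$ gaps inside the window using one half of the subjects, and apply the fitted coefficients to the other half.

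\subsection{Smoothness and Standard Errors}

Neighboring blocks use different windows, so $\widetilde\theta$ need not lie in $\cL$. Appendix \ref{a:prelim} constructs a projection $P$ onto $\cL$, similar to a quasi-interpolant \citep{dBF}. It cancels each jump within a few adjacent blocks, and it copies $\eta_1$ to all blocks. Each row of $P$ has a bounded number of nonzero entries, and these are bounded. Our estimator is
\[
\wh\theta=P\widetilde\theta,\qquad \wh\beta_u(t)=a_t^\top\wh\theta .
\]
Put $\wh w(a)=\sum_k(P^\top a)_k\wh w_k$. The variance estimator $\wh\sigma^2(a)$ is $\Pn\phi_\tau\{\wh w(a)^\top g_i(\theta^\circ)\}$, averaged over the two assignments.

The population counterparts are defined in the same way. Let $w(a,\cW)$ be the minimizer in \eqref{eq:bound} among vectors supported on $\cW$. For a coordinate $k$ in block $j$, put $w_k=w(e_k,\cW_j)$. Finally, put $w_b(a)=\sum_k(P^\top a)_kw_k$ and $\sigma_b(a)=\|w_b(a)\|_V$.

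\section{Asymptotic Theory}\label{s:theory}

\subsection{Conditions}

The constant $K$ and the link are fixed. Everything else, including $J$ and the law of the data, may change with $N$. The results therefore hold uniformly over the models that satisfy their conditions. We write $\|y\|_{\psi_1}=\inf\{s:\E e^{|y|/s}\le2\}$.

\begin{enumerate}[label=(A\arabic*)]
\item The subjects are independent and identically distributed, and $h\in C^2(\R)$ with $h'>0$. In every block there are at most $K$ basis matrices, $K^{-1}\le c_j-c_{j-1}\le K$, $M_{ij}\le K$, $\|W_{ij}\|\le K$, $\E(W_{ij}^\top W_{ij})\succeq K^{-1}I$ and $|\theta_{j0}|\le K$.
\item $V\succeq K^{-1}I$. For all $j$ and $w$, $\|\varepsilon_{ij}\|_{L^4}\le K$ and $\|w^\top g_i\|_{L^4}\le K\|w\|_V$.
\item For all $j$ and $w$, $\|\varepsilon_{ij}\|_{\psi_1}\le K$ and $\|w^\top g_i\|_{\psi_1}\le K\|w\|_V$.
\item $\|V\|\le K$. There are an integer $\ell=\ell_N\ge1$ and $\rho=\rho_N\to0$ such that, for every $j$, the submatrix of $V$ with rows in blocks $\le j$ and columns in blocks $\ge j+\ell$ has norm at most $\rho$.
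\end{enumerate}

Conditions (A1)--(A3) do not ask the dependence to decay. For example, they allow exchangeable Gaussian errors in the Broken Stick Example. Condition (A4) defines the dependence range $\ell$. It concerns covariances only and needs no rate for $\rho$. It holds, up to constants, if the conditional covariance of the outcomes satisfies the same bounds; for autoregressive errors any $\ell\to\infty$ will do.

The preprint of \citet{MH} does not list its regularity conditions. Our comparison with it therefore concerns the growth conditions and the conclusions.

\subsection{Theory for Finitely Many Coefficients}

A sequence $a=a_N$ is \emph{local} if its norm and its number of nonzero entries are bounded. Examples are $a_t$ and linear combinations of finitely many selected coefficients.

\begin{theorem}[Asymptotic normality for arbitrary $J$]\label{t:normal}
Assume (A1) and (A2). Let $b=o(N)$, and let $\tau\to\infty$ or $\tau=\infty$. For every sequence $J$ and every local $a$,
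\[
\sqrt N\,a^\top(\wh\theta-\theta_0)=\frac1{\sqrt N}\sum_{i=1}^Nw_b(a)^\top g_i+o_p(1),\qquad \wh\sigma(a)=\sigma_b(a)+o_p(1).
\]
Moreover, $\sqrt N a^\top(\wh\theta-\theta_0)/\wh\sigma(a)\overset d\to\cN(0,1)$ for $a=a_t$ and any $t=t_N$. If $\tau=\infty$, this limit also holds for each component of $\eta$ and, when $J\le b$, for every $a\notin\cL^\perp$.
\end{theorem}

The next theorem shows when the blocks outside the window carry no further information.

\begin{theorem}[Efficiency for arbitrary $J$]\label{t:eff}
In addition to the conditions of Theorem \ref{t:normal}, assume one of the following.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Condition (A4) holds with $\ell=o(b)$.
\item $J\le b$.
\item The data are the first $J$ blocks of one fixed process, $b\to\infty$, and $D$, $V$ and the block lengths are invariant under a shift by some fixed number of blocks.
\end{enumerate}
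Then $\|w_b(a)-w(a)\|_V\to0$ for every local $a$. Consequently, if $\cH_N$ is a selection matrix with a fixed number of rows and $\cH_N\Sigma\cH_N^\top\to\Sigma_{\cH}$, then
\[
\sqrt N\,\cH_N(\wh\theta-\theta_0)\overset d\to\cN(0,\Sigma_{\cH}).
\]
If $a$ and the selected coefficients do not change with $N$, the shift invariance in (iii) is not needed.
\end{theorem}

This is the conclusion of Theorem 4 of \citet{MH}, with a variance that is no larger. Case (ii) extends the range from $J=o(N^{1/7})$ to $J=o(N)$ with no assumption of decay. Cases (i) and (iii) put no restriction on $J$. Case (iii) allows exchangeable correlation, and also correlation that recurs every day without decaying.

\subsection{Theory for the Whole Curve}

Let $g^*\sim\cN(0,V)$, and define the Gaussian processes $\G(t)=w(a_t)^\top g^*$ and $\G_b(t)=w_b(a_t)^\top g^*$. Thus $\G/\sqrt N$ is the error curve of an estimator distributed exactly as $\cN(\theta_0,\Sigma/N)$. For deterministic, uniformly bounded weight functions $\omega=\omega_N\ge0$, put $\|f\|_\omega=\sup_{c_0\le t\le c_J}\omega(t)|f(t)|$. We write $1/\sigma$ for the weight $1/\sigma(a_t)$, and similarly $1/\sigma_b$.

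\begin{theorem}[Uniform error and simultaneous bands]\label{t:band}
Assume (A1)--(A3) and $J\to\infty$. Put $\alpha^2=(b+\log J)/N$ if $\|V\|\le K$, and $\alpha^2=b\log J/N$ otherwise. Suppose that $\alpha\to0$, and take $\tau=\alpha^{-1/2}$. Then
\begin{equation}\label{eq:sup}
\sqrt N\,\|\wh\beta_u-\beta_u\|_\omega=\E\|\G_b\|_\omega+o_p(\sqrt{\log J}),\qquad
\sup_t\left|\frac{\wh\sigma(a_t)}{\sigma_b(a_t)}-1\right|\overset p\to0 .
\end{equation}
For every $\epsilon>0$, with probability tending to one, the band
\begin{equation}\label{eq:band}
\wh\beta_u(t)\pm(1+\epsilon)\,\wh\sigma(a_t)\sqrt{2\log J/N}
\end{equation}
contains $\beta_u(t)$ for all $t\in[c_0,c_J]$. In cases (i)--(iii) of Theorem \ref{t:eff}, \eqref{eq:sup} holds with $\G$ and $\sigma$ in place of $\G_b$ and $\sigma_b$.
\end{theorem}

The proof also shows that $\E\|\G\|_\omega$ is of order $\sqrt{\log J}$ when $\omega$ is bounded away from zero, so the remainder is of smaller order. It shows further that
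\begin{equation}\label{eq:const}
\E\|\G\|_{1/\sigma}=\{1+o(1)\}\sqrt{2\log J}\qquad\text{if }\|V\|\le K .
\end{equation}
Under (A4), Theorem \ref{t:band} needs only the sum $\ell+\log J$, and not the product, to be $o(N)$.

\subsection{Lower Bounds}

The lower bounds already hold in the following \emph{Gaussian design}. Take the identity link, working independence, $p=q=1$, any $0\le v<d=d_1$, and $c_j=j$. Sample at $r=d+2$ equally spaced times in each block, with $X_i(t)=1$ and $Z_i(t)=(t-c_{j-1})^{d+1}$. Then every $W_{ij}$ equals one invertible Vandermonde matrix $W$. Let
\[
(W^{-1}Y_{ij})_{j=1}^J\sim\cN(\theta_0,\Omega),\qquad\text{so that}\quad \Sigma=\tilde R(\tilde R^\top\Omega^{-1}\tilde R)^{-1}\tilde R^\top .
\]
Below, $\theta_0$ ranges over the elements of $\cL$ with $\max_j|\theta_{j0}|\le1$.

\begin{theorem}[Lower bounds]\label{t:lower}
Fix $\epsilon>0$. There is $c>0$ such that the following hold for every estimator $\check\beta$ in the Gaussian design.
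\begin{enumerate}[label=(\alph*)]
\item Let $J\to\infty$ and $\log J=o(N)$. Let $\Omega$ be any known covariance with bounded diagonal and with eigenvalues bounded away from zero. Then
\[
\inf_{\theta_0}\Pr\bigl\{\sqrt N\|\check\beta-\beta\|_\omega\le\E\|\G\|_\omega-\epsilon\sqrt{\log J}\bigr\}\to0 .
\]
\item If $\log J\ge\epsilon N$ and $\Omega=I$, then $\inf_{\theta_0}\Pr\{\sup_t|\check\beta(t)-\beta(t)|<c\}\to0$.
\item Let $\epsilon N\le\ell\le J$. Let $\Omega$ range over the covariances for which (A1)--(A4) hold with $\rho=0$, where $K$ is large enough in terms of $d$. For every $y>0$,
\[
\limsup_N\ \inf_{\theta_0,\Omega}\Pr\bigl\{\sqrt N|\check\beta(0)-\beta(0)|\le y\,\sigma(a_0)\bigr\}\le\Pr\{|\cN(0,1)|\le(1-c)y\}.
\]
If also $\log J=o(N)$, then
\[
\inf_{\theta_0,\Omega}\Pr\bigl\{\|\check\beta-\beta\|_{1/\sigma}\le(1+c)\sqrt{2\log J/N}\bigr\}\to0 .
\]
\end{enumerate}
\end{theorem}

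Part (a) shows that the leading term $\E\|\G\|_\omega$ cannot be improved, even when the covariance is known. Together with \eqref{eq:const}, it shows that the constant $\sqrt2$ in \eqref{eq:band} is optimal under (A4). Parts (b) and (c) give the exact ranges.

\begin{corollary}[Necessary and sufficient conditions]\label{c:iff}
Consider all models with the identity link and $p=q=1$ that satisfy (A1)--(A4), for a sufficiently large $K$ and given sequences $\ell\le J$ and $\rho\to0$. Uniformly over these models:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item An estimator with $\sqrt N\{\check\beta(t)-\beta(t)\}/\sigma(a_t)\overset d\to\cN(0,1)$ for all $t=t_N$ exists if and only if $\ell=o(N)$.
\item If $J\to\infty$, an estimator that is consistent in the uniform norm and satisfies $\|\check\beta-\beta\|_{1/\sigma}\le\{1+o_p(1)\}\sqrt{2\log J/N}$ exists if and only if $\ell+\log J=o(N)$.
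\end{enumerate}
\end{corollary}

Sufficiency follows from Theorems \ref{t:normal}--\ref{t:band} with $b=\lceil\sqrt{\ell N}\rceil$, and holds for every link, $p$ and $q$. Necessity follows by applying Theorem \ref{t:lower}(b) or (c) along a subsequence.

\section{Discussion}\label{s:disc}

Efficient pointwise inference on a functional effect is possible however long the devices are worn, provided that the dependence extends over $o(N)$ blocks. The length of the record matters for simultaneous inference. There, the optimal constant is attained throughout the range in which uniform consistency is possible.

The results have three limits. First, efficiency in Theorem \ref{t:eff} is on the $\sqrt N$ scale, as in the theorem that it extends. For $\eta$ the bound $\sigma(a)$ may tend to zero. Theorem \ref{t:normal} still gives valid intervals for $\eta$, but we prove that they are efficient on this finer scale only when $J=o(N)$. Larger $J$ raises an incidental parameter problem, for which corrections such as those of \citet{BJNW} are natural. Second, the band \eqref{eq:band} has optimal width to first order, but its coverage tends to one and not to a nominal level. Third, we take the piecewise polynomial model to be correct and use no smoothing penalty. We have not studied the choice of $b$ and $\tau$ in finite samples.

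\appendix

\section{Preliminary Results}\label{a:prelim}

Throughout, $c$ and $C$ are positive constants that do not depend on $N$, $J$, $b$ or the block.

\subsection{Spline Constraints}

Let $H\theta$ list the jumps of the derivatives of orders $0,\dots,v$ of each $\beta_u$ at $c_1,\dots,c_{J-1}$, together with $\eta_1,\dots,\eta_J$, in the order of the blocks. Then $\cL_0=\ker H$ consists of the elements of $\cL$ with $\eta=0$.

\begin{lemma}\label{l:spline}
(a) $H$ has a right inverse $H^-$ with bounded entries and bounded bandwidth. Hence $cI\preceq HH^\top\preceq CI$.
(b) For every $j$ there is $\theta\in\cL_0$, supported within $d_u$ blocks of $j$, with $|\theta|\le C$ and $\beta_u\equiv1$ on block $j$.
\end{lemma}

\begin{proof}
Write $d=d_u$, and continue the edges beyond both ends with unit spacing. The functions $(t-c_{j+l})^d$, $0\le l\le d$, form a basis of the polynomials of degree at most $d$. Let $f$ be such a polynomial, with bounded coefficients in $t-c_j$. Its coordinates $\lambda_l$ in this basis are bounded, because the spacings lie in a compact subset of $(0,\infty)$. The function $f(t)-\sum_l\lambda_l(t-c_{j+l})_+^d$ is $C^{d-1}$, equals $f$ for $t\le c_j$, and vanishes for $t\ge c_{j+d}$.

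Applying this cutoff to $f=1$ on both sides of block $j$ proves (b). For (a), apply it to $f=(t-c_{j-1})^m/m!$ with $m\le v$, and set the result to zero for $t<c_{j-1}$. This function has a unit jump in its $m$th derivative at $c_{j-1}$ and no other jump of order at most $v$. These functions and the coordinate vectors of the $\eta_j$ are the columns of $H^-$.
\end{proof}

We define $P\theta$ to be $\theta-H^-H\theta$ with every copy of $\eta$ then set to the original $\eta_1$. This is a projection onto $\cL$, so $P^\top a-a\in\cL^\perp$. Hence $w_b(a)$ is admissible for $a$, and $w(P^\top a)=w(a)$. If $a$ is local, so is $P^\top a$.

The first $r$ rows of $D_j$ form $\E(W_{ij}^\top A_{ij}W_{ij})\succeq cI$, so $cI\preceq D^\top D\preceq CI$. Put $B=D(D^\top D)^{-1}$. The vector $Be_k$ is admissible for $e_k$ and is supported on one block, and the diagonal blocks of $V$ are bounded. If $w$ is admissible for $a_t$ and $\theta$ is as in Lemma \ref{l:spline}(b), then $1=w^\top D\theta\le C\|w\|_V$. Therefore
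\begin{equation}\label{eq:sizes}
\max_k\|w_k\|_V\le C,\qquad c\le\sigma(a_t)\le\sigma_b(a_t)\le C .
\end{equation}
Every $z$ that is supported on $\cW$ and admissible for $a$ satisfies
\begin{equation}\label{eq:pyth}
\|z-w(a,\cW)\|_V^2=\|z\|_V^2-\|w(a,\cW)\|_V^2 .
\end{equation}

\subsection{Block Estimates}

Put $\delta_j=\theta_{j0}-\theta_j^\circ$, $\kappa_j=|\delta_j|+\|\wh D_j-D_j\|$, $s_{ij}=1+|\varepsilon_{ij}|$ and $g_{ij}=g_{ij}(\theta_{j0})$. Let $\E'$ denote expectation over an evaluation subject, given the training half. By (A1), $U_{ij}$ and $A_{ij}$ are bounded and Lipschitz on $\{|\theta_j|\le K\}$. Hence $|g_{ij}(\theta_j^\circ)|\le Cs_{ij}$ and
\begin{equation}\label{eq:lip}
|g_{ij}(\theta_j^\circ)-g_{ij}|\le C|\delta_j|s_{ij},\qquad |\E'g_{ij}(\theta_j^\circ)-\wh D_j\delta_j|\le C|\delta_j|\kappa_j .
\end{equation}
Call block $j$ \emph{regular} if $\Pt W_{ij}^\top W_{ij}\succeq(2K)^{-1}I$. By Hoeffding's inequality, this fails with probability at most $Ce^{-cN}$. In a regular block, $\wh D_j^\top\wh D_j\succeq cI$ and the objective defining $\theta_j^\circ$ is strongly concave. Its gradient at $\theta_{j0}$ is a subvector of $\Pt g_{ij}$. Thus
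\begin{equation}\label{eq:pilot}
|\delta_j|\le C|\Pt g_{ij}|,\qquad \kappa_j\le C|\Pt g_{ij}|+\|\Pt\{U_{ij}(\theta_{j0})A_{ij}(\theta_{j0})W_{ij}\}-D_j\| .
\end{equation}
Since $\kappa_j\le C$ always, (A2) gives $\E\kappa_j^4\le CN^{-2}$.

\subsection{Estimated Weights}

Fix a window $\cW$ and a vector $a$ supported on it. Suppose that $w=w(a,\cW)$ has $\|w\|_V\le C_0$. In this subsection all vectors, sums and maxima are restricted to $\cW$. Put
\[
\nu=\min\Bigl\{\bigl(\textstyle\sum_j\kappa_j^2\bigr)^{1/2},\ \|V\|^{1/2}\max_j\kappa_j\Bigr\},\qquad
\Delta(\tau_0)=\sup_{\|z\|_V\le C_0+1}\bigl|Q_{\tau_0}(z)-\|z\|_V^2\bigr| .
\]
If $|z_j'-z_j|\le C\kappa_j|z_j|$ for all $j$, then
\begin{equation}\label{eq:move}
\|z'-z\|_V\le C\nu\|z\|_V .
\end{equation}
Indeed, the left side is at most both $C\sum_j\kappa_j|z_j|$ and $\|V\|^{1/2}|z'-z|$, and $|z|\le C\|z\|_V$.

When all blocks of $\cW$ are regular, define $w_j'=w_j+\wh D_j(\wh D_j^\top\wh D_j)^{-1}(D_j-\wh D_j)^\top w_j$. Then $\wh D^\top w'=D^\top w$, so $w'$ is feasible in \eqref{eq:weights}. Also $|w_j'-w_j|\le C\kappa_j|w_j|$.

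\begin{lemma}\label{l:weights}
Suppose that all blocks of $\cW$ are regular and that $\tau_0\le\tau$. If $\nu$, $\Delta(\tau_0)$ and $Q_\tau(w')-\|w\|_V^2$ are all at most $\epsilon<1/2$, then $\|\wh w-w\|_V\le C\sqrt\epsilon$.
\end{lemma}

\begin{proof}
We have $Q_{\tau_0}(\wh w)\le Q_\tau(\wh w)\le Q_\tau(w')\le\|w\|_V^2+\epsilon$. The function $Q_{\tau_0}$ is nondecreasing along rays from the origin. So $\|\wh w\|_V>C_0+1$ would give $Q_{\tau_0}(\wh w)\ge(C_0+1)^2-\epsilon$, a contradiction. Hence the bound on $\Delta(\tau_0)$ applies to $\wh w$, and $\|\wh w\|_V^2\le\|w\|_V^2+2\epsilon$.

The vector $z=\wh w+B(\wh D-D)^\top\wh w$ is admissible for $a$, and $\|z-\wh w\|_V\le C\epsilon$ by \eqref{eq:move}. Now \eqref{eq:pyth} gives $\|z-w\|_V^2\le C\epsilon$.
\end{proof}

The loss $\phi_{\tau_0}$ is $2\tau_0$-Lipschitz and satisfies $0\le y^2-\phi_{\tau_0}(y)\le y^4/\tau_0^2$. By (A2) and \eqref{eq:lip},
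\begin{equation}\label{eq:Delta}
\Delta(\tau_0)\le C\tau_0^{-2}+\Delta_0+C\tau_0\Bigl\{\sum_j|\delta_j|^2(\Pt s_{ij})^2\Bigr\}^{1/2},
\end{equation}
where $\Delta_0=\sup_{\|z\|_V\le C_0+1}|(\Pt-\E)\phi_{\tau_0}(z^\top g_i)|$.

Let $\xi_i$ be the restriction of $g_i$ to $\cW$, standardized to have identity covariance. Its dimension is at most $Cb$. Let $\pi_i$ be independent random signs. The symmetrization and contraction inequalities \citep[Lemma 6.3 and Theorem 4.12]{LT} give, for every convex increasing $\Phi\ge0$,
\begin{equation}\label{eq:contract}
\E\,\Phi(\Delta_0)\le\E\,\Phi\bigl\{8(C_0+1)\tau_0\,|\Pt\pi_i\xi_i|\bigr\}.
\end{equation}

Finally, $\wh w^\top\wh D\theta_0=a^\top\theta_0$ when all blocks of $\cW$ are regular. With $\zeta_i=\wh w^\top g_i(\theta^\circ)-w^\top g_i$, the error of \eqref{eq:onestep} then equals
\begin{equation}\label{eq:decomp}
\Pn w^\top g_i+(\Pn-\E')\zeta_i+\mathrm{rem},\qquad
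|\mathrm{rem}|\le C|\wh w|\Bigl(\sum_j|\delta_j|^2\kappa_j^2\Bigr)^{1/2},
\end{equation}
by \eqref{eq:lip}. Given the training half, (A2) and \eqref{eq:lip} yield
\begin{equation}\label{eq:zeta}
\|\zeta_i\|_{L^4}\le C\|\wh w-w\|_V+C|\wh w|\Bigl(\sum_j|\delta_j|^2\Bigr)^{1/2}.
\end{equation}
Under (A3), the same bound holds for the $\psi_1$ norm.

\section{Proof of Theorem \ref{t:normal}}

Keep the setting of the last subsection. All blocks of $\cW$ are regular with probability at least $1-Cbe^{-cN}\to1$. Put $T^2=\sum_j\kappa_j^2\,\Pt s_{ij}^2$. By the Cauchy--Schwarz inequality, $\E T^2\le Cb/N$. Hence $\nu\le T=o_p(1)$.

Take $\tau_0=\min\{\tau,(N/b)^{1/4}\}$. By \eqref{eq:contract}, $\E\Delta_0\le C\tau_0\sqrt{b/N}\to0$. The last term of \eqref{eq:Delta} is at most $C\tau_0T=o_p(1)$. So $\Delta(\tau_0)=o_p(1)$.

Next, $|w'^\top g_i(\theta^\circ)-w^\top g_i|\le C\sum_j|w_j|\kappa_js_{ij}$. Since $\phi_\tau(y)\le y^2$,
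\[
Q_\tau(w')^{1/2}\le\{\Pt(w^\top g_i)^2\}^{1/2}+CT=\|w\|_V+o_p(1).
\]
Lemma \ref{l:weights} now gives $\|\wh w-w\|_V=o_p(1)$.

By \eqref{eq:zeta} and Chebyshev's inequality, applied given the training half, the second term in \eqref{eq:decomp} is $o_p(N^{-1/2})$. The third is at most $C|\wh w|(\sum_j\kappa_j^4)^{1/2}=O_p(\sqrt b/N)=o_p(N^{-1/2})$. Average over the two assignments, and apply the result to the boundedly many $e_k$ in the support of $P^\top a$, as \eqref{eq:sizes} permits. This proves the expansion.

Given the training half, $y_i=\wh w(a)^\top g_i(\theta^\circ)$ is within $o_p(1)$ of $w_b(a)^\top g_i$ in $L^4$. Therefore $\phi_\tau(y_i)$ has conditional mean $\sigma_b^2(a)+o_p(1)$ and conditional variance $O_p(1)$. Hence $\wh\sigma(a)=\sigma_b(a)+o_p(1)$. Condition (A2) gives Lyapunov's condition for $w_b(a)^\top g_i/\sigma_b(a)$, and the limit for $a_t$ follows from \eqref{eq:sizes}.

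If $\tau=\infty$ and the blocks of $\cW$ are regular, the solution of \eqref{eq:weights} is linear in $a$ and depends only on $a+\cL^\perp$. A component of $\eta$ involves the single window $\cW_1$, and so does every $a$ when $J\le b$. In both cases $\wh w(a)$ is itself a solution of \eqref{eq:weights}. The studentized statistic does not change when $a$ is multiplied by a positive number. We may therefore take $\sigma_b(a)=1$ and repeat the argument with $C_0=1$. \qed

\section{Proof of Theorem \ref{t:eff}}

By linearity and \eqref{eq:pyth}, applied with all $J$ blocks, it suffices to show that
\begin{equation}\label{eq:goal}
\|w_k\|_V\le\sigma(e_k)+o(1)
\end{equation}
uniformly in $k$, or for each fixed $k$ in the last assertion. The joint limit then follows from Theorem \ref{t:normal}, Lyapunov's theorem and the Cram\'er--Wold device. If $J\le b$, every window contains all blocks and \eqref{eq:goal} is trivial. So let $J>b$, and let coordinate $k$ lie in block $j$.

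\medskip\noindent\emph{Case (i).} We first treat $\eta$ as known, which enlarges the set of admissible weights. Put $\cM=\{z:D^\top z\in\cL_0^\perp\}$, and let $w^*$ minimize $\|\cdot\|_V$ over $Be_k+\cM$. Then $\|w^*\|_V\le\sigma(e_k)$ and $Vw^*\perp\cM$.

The space $\cM$ is the orthogonal sum of $\ker D^\top$ and the range of $BH^\top$. By Lemma \ref{l:spline}(a), the symmetric block tridiagonal matrix
\[
G=(I-BD^\top)+BH^\top HB^\top
\]
has range $\cM$, and its nonzero eigenvalues lie in $[c,C]$. In particular $GVw^*=0$. The map $GV$ sends $\cM$ to itself and is self-adjoint for the inner product given by $V$. For nonzero $z\in\cM$, the projection of $Vz$ on $\cM$ has norm at least $z^\top Vz/|z|$, so
\[
c\|z\|_V^2\le(Vz)^\top G(Vz)\le C\|z\|_V^2 .
\]
Hence, for a small constant $\lambda>0$, the map $I-\lambda GV$ contracts $(\cM,\|\cdot\|_V)$ by a factor $1-c$.

Let $\chi_s$ set to zero all blocks at distance $(s+1)\ell$ or more from $j$. Define
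\[
z_0=Be_k,\qquad z_{s+1}=z_s-\lambda G\chi_sVz_s .
\]
By induction, $z_s$ lies in $Be_k+\cM$ and is supported within distance $s\ell$ of $j$. Condition (A4) gives $|(I-\chi_s)Vz_s|\le2\rho|z_s|$. Therefore
\[
\|z_{s+1}-w^*\|_V\le(1-c)\|z_s-w^*\|_V+C\rho(1+\|z_s-w^*\|_V).
\]
Once $\rho$ is small, this gives $\|z_s-w^*\|_V\le C(e^{-cs}+\rho)$. Take $s=\lfloor\sqrt{b/\ell}\rfloor\to\infty$, so that $z_s$ is supported on $\cW_j$.

It remains to account for $\eta$. The vector $D^\top z_s-e_k$ lies in $\cL_0^\perp$, and an element of $\cL_0^\perp$ lies in $\cL^\perp$ exactly when its $\eta$-components sum to zero. Here their sum $y\in\R^p$ satisfies $|y|\le C\sqrt{s\ell}$. Let $\bar y$ have $\eta$-component $y/|\cW_j|$ in each block of $\cW_j$, and zeros elsewhere. Then $z_s-B\bar y$ is admissible for $e_k$ and supported on $\cW_j$. Since $|\cW_j|\ge b$,
\[
\|w_k\|_V\le\sigma(e_k)+C\bigl(e^{-cs}+\rho+\sqrt{s\ell/b}\bigr)=\sigma(e_k)+o(1).
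\]

\medskip\noindent\emph{Case (iii) and fixed coefficients.} Put $f(l,m)=\|w(e_k,\{j-l,\dots,j+m\})\|_V$. A spline on an interval of blocks extends polynomially to all blocks, so $f$ does not depend on $J$. It is nonincreasing in each argument. The quantity to be bounded is $f(l\wedge b,m\wedge b)-f(l,m)$ at $l=j-1$ and $m=J-j$. For fixed $k$, it tends to zero because the monotone sequence $f(j-1,\cdot)$ converges.

Under shift invariance only finitely many functions $f$ occur, and each is defined for all $l,m\ge0$. Given $\epsilon>0$, choose $m_0$ with $f(m_0,m_0)\le\inf f+\epsilon$. If $l,m,b\ge m_0$, the difference is at most $\epsilon$. The pairs with $l<m_0$ or $m<m_0$ lie in finitely many rows and columns, along each of which $f$ converges. So for large $b$ the difference is at most $\epsilon$ for all $(l,m)$. \qed

\section{Proof of Theorem \ref{t:band}}

Put $x=\log J$. We need a comparison of maxima that holds whenever $x=o(N)$. Its proof combines Lindeberg's method with the smooth maximum, following \citet{Chatterjee}.

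\begin{lemma}\label{l:max}
Let $y_1,\dots,y_N\in\R^m$ be independent, identically distributed and centered, with coordinates of $\psi_1$ norm at most $C$. Let $y^*$ be centered Gaussian with the same covariance. If $\log(2m)\le Cx$, $x\to\infty$ and $x=o(N)$, then $\max_lN^{-1/2}\sum_iy_{il}=\E\max_ly_l^*+o_p(\sqrt x)$.
\end{lemma}

\begin{proof}
Fix $L\ge1$. Write $y_i=y_i'+y_i''$, where $y_i'$ is obtained by clipping each coordinate to $[-L,L]$ and centering. The coordinates of $y_i''$ have variance at most $C/L^2$ and bounded $\psi_1$ norm. Thus $\log\E e^{\lambda y_{il}''}\le C\lambda^2/L^2+C|\lambda|^3$ for $|\lambda|\le c$. Jensen's inequality with $\lambda=L\sqrt{x/N}$ gives
\[
\E\max_l\Bigl|N^{-1/2}\sum_iy_{il}''\Bigr|\le\{C/L+o(1)\}\sqrt x .
\]
The same bound holds for the Gaussian counterpart of $y_i''$.

Let $S_k=k^{-1/2}\sum_{i\le k}y_i'$ for an infinite sequence of copies. By the Efron--Stein inequality, $\mathrm{Var}(\max_lS_{Nl})\le CL^2=o(x)$. Put $F(z)=\lambda^{-1}\log\sum_le^{\lambda z_l}$, now with $\lambda=L\sqrt x$. Then $0\le F(z)-\max_lz_l\le C\sqrt x/L$. The third derivative of $F$ in a direction $z$ is at most $8\lambda^2\max_l|z_l|^3$ in absolute value.

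Replace the summands of $S_k$ one at a time by independent copies of $(y_1'+y_2')/\sqrt{2k}$. These have the same mean and covariance, so $|\E F(S_k)-\E F(S_{2k})|\le CL^5x/\sqrt k$. Sum over $k=N,2N,4N,\dots$, and use the central limit theorem in the fixed dimension $m$. This shows that $\E F(S_N)$ is within $CL^5x/\sqrt N=o(\sqrt x)$ of its Gaussian counterpart.

Altogether, the error in the lemma has expected absolute value at most $\{C/L+o(1)\}\sqrt x$. Now let $L\to\infty$.
\end{proof}

\noindent\emph{Step 1: the weights.} By \eqref{eq:pilot}, Bernstein's inequality and a union bound, with probability tending to one all $J$ blocks are regular, $\max_j\Pt s_{ij}\le C$ and $\max_j\kappa_j\le C\sqrt{x/N}$.

For a given window, (A3) and a $1/2$-net of the unit sphere give
\[
\E\exp(\lambda n|\Pt\xi_i|)\le\exp(Cb+C\lambda^2n),\qquad 0<\lambda\le c .
\]
The same holds for $\pi_i\xi_i$. Take $\lambda=\sqrt{(b+x)/n}$, and use \eqref{eq:contract} with $\tau_0=\tau$ and an exponential $\Phi$. With probability at least $1-2J^{-2}$, we get $|\Pt\xi_i|\le C\alpha$ and $\Delta_0\le C\tau\alpha$. So these bounds hold for all windows with probability tending to one.

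On these events, $\nu+(\sum_{j\in\cW}|\delta_j|^2)^{1/2}\le C\alpha$ for every window. If $\alpha^2=bx/N$, this follows from the bound on $\max_j\kappa_j$. If $\|V\|\le K$, it follows from that bound, \eqref{eq:pilot} and $|\Pt\xi_i|\le C\alpha$. By \eqref{eq:Delta}, $\Delta(\tau)\le C(\tau^{-2}+\tau\alpha)\to0$. By \eqref{eq:move}, $Q_\tau(w')\le\|w\|_V^2+C\nu+\Delta(\tau)$. Lemma \ref{l:weights} gives $\max_k\|\wh w_k-w_k\|_V=o(1)$.

\medskip\noindent\emph{Step 2: linearization.} Condition on a training half in these events. By \eqref{eq:zeta}, $\|\zeta_i\|_{\psi_1}=o(1)$ uniformly in $k$. In \eqref{eq:decomp}, $|\mathrm{rem}|\le C\alpha\sqrt{x/N}$. Bernstein's inequality and a union bound over the $rJ$ coordinates give
\[
\max_k\Bigl|\sqrt N\,e_k^\top(\widetilde\theta-\theta_0)-N^{-1/2}\sum_iw_k^\top g_i\Bigr|=o_p(\sqrt x).
\]
The vectors $P^\top a_t$ have bounded $\ell_1$ norm. So, uniformly in $t$, $\sqrt N\{\wh\beta_u(t)-\beta_u(t)\}$ is within $o_p(\sqrt x)$ of $N^{-1/2}\sum_iw_b(a_t)^\top g_i$.

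\medskip\noindent\emph{Step 3: the supremum.} In each block, choose a $1/x$-net of the vectors $\pm\omega(t)a_t$. The nets have $m\le J(Cx)^r$ points in total. The maxima over $k$ of $|N^{-1/2}\sum_iw_k^\top g_i|$ and of $|w_k^\top g^*|$ have expectation $O(\sqrt x)$. Passing to the nets therefore changes both suprema by $o(1)$ in expectation. Lemma \ref{l:max} now proves the first claim in \eqref{eq:sup}. For $\omega=1/\sigma_b$ the Gaussian variables on the nets are standard, so
\begin{equation}\label{eq:upper}
\E\|\G_b\|_{1/\sigma_b}\le\sqrt{2\log m}+o(1)\le\{1+o(1)\}\sqrt{2x}.
\end{equation}

\medskip\noindent\emph{Step 4: the standard errors.} Condition as in Step 2. The variable $\phi_\tau\{\wh w(a_t)^\top g_i(\theta^\circ)\}$ has $\psi_1$ norm at most $C\tau$ and mean $\sigma_b^2(a_t)+o(1)$, uniformly in $t$. On a grid of $N$ equally spaced points per block, its averages deviate from their means by at most $O_p\{\tau\sqrt{\log(NJ)/N}\}$. This is $o_p(1)$, because $\tau\alpha\to0$ and $\tau\le N^{1/4}$. Between grid points the average changes by at most $C\tau N^{-1}\max_k\Pn|\wh w_k^\top g_i(\theta^\circ)|=O_p(\tau/N)$, and $\sigma_b(a_t)$ changes by $O(1/N)$. With \eqref{eq:sizes}, this proves the second claim in \eqref{eq:sup}. Coverage of \eqref{eq:band} follows from \eqref{eq:sup} and \eqref{eq:upper}.

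\medskip\noindent\emph{Step 5: the efficient process.} In cases (i)--(iii), $\max_k\|w_k-w(e_k)\|_V\to0$ by \eqref{eq:goal}. Hence $\sup_t|\sigma_b(a_t)-\sigma(a_t)|\to0$ and
\[
\E\|\G_b-\G\|_\omega\le C\,\E\max_k|\{w_k-w(e_k)\}^\top g^*|=o(\sqrt x).
\]
This completes the proof of the theorem. \qed

\medskip
We now justify the two remarks that follow the theorem. The upper bounds on $\E\|\G\|_\omega$ are obtained as in Step 3. For the lower bounds we use the Sudakov--Fernique inequality in this form: if $m\to\infty$ centered, jointly Gaussian variables have pairwise differences of variance at least $2s^2$, their expected maximum is at least $\{1-o(1)\}s\sqrt{2\log m}$.

The argument for \eqref{eq:sizes} gives $\sigma(a_t-a_{t'})\ge c$ when $t$ and $t'$ are more than $d_u$ blocks apart. So $\E\sup_t|\G(t)|\ge c\sqrt x$.

If $\|V\|\le K$, then $\sigma(a)\le\|Ba\|_V\le C|a|$. The correlation matrix of $\G(c_0),\dots,\G(c_{J-1})$ then has bounded norm, so each of its rows has at most $C/\epsilon^2$ entries above $\epsilon$. We can therefore select $c\epsilon^2J$ of these variables with pairwise correlations at most $\epsilon$. Hence $\E\|\G\|_{1/\sigma}\ge\{1-o(1)\}\sqrt{2(1-\epsilon)x}$ for every $\epsilon\in(0,1)$, which proves \eqref{eq:const}.

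\section{Proof of Theorem \ref{t:lower}}

We use two facts. First, if a prior gives mass $1-o(1)$ to a class of models, the infimum of a probability over the class is at most its prior average plus $o(1)$. Second, suppose that the posterior is Gaussian. By Anderson's inequality, the posterior probability that the error of any estimator lies in a symmetric convex set is at most the probability of that set under the centered posterior. This bound can only increase if the covariance is reduced.

\medskip\noindent\emph{Part (a).} Take the prior $\theta_0\sim\cN(0,\Lambda\Sigma/N)$, where $\Lambda$ is a constant. Since $\Sigma\preceq\Omega$ has bounded diagonal and $\log J=o(N)$, $\max_j|\theta_{j0}|\to0$ in probability. The posterior covariance is $\Sigma/\{N(1+1/\Lambda)\}$. The prior average of the probability in question is therefore at most
\[
\Pr\bigl\{\|\G\|_\omega\le\sqrt{1+1/\Lambda}\,(\E\|\G\|_\omega-\epsilon\sqrt{\log J})\bigr\}.
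\]
We have $\E\|\G\|_\omega\le C\sqrt{\log J}$, and $\mathrm{Var}\|\G\|_\omega\le C$ by the Gaussian Poincar\'e inequality. So this probability tends to zero when $\Lambda$ is large.

\medskip\noindent\emph{Part (b).} Lemma \ref{l:spline}(b) provides at least $J/C$ vectors $\theta^{(l)}\in\cL_0$ with disjoint supports. Let $\theta_0=c\sum_l\pi_l\theta^{(l)}$ with independent random signs $\pi_l$. An estimator whose uniform error is below $c$ recovers every sign. The testing problems for the signs are independent. In each, the smallest error probability is $\Pr\{\cN(0,1)>c\sqrt N|\theta^{(l)}|\}$. For small $c$ and large $N$, this is at least $e^{-\epsilon N/2}\ge J^{-1/2}$. Hence all signs are recovered with probability at most $(1-J^{-1/2})^{J/C}\to0$.

\medskip\noindent\emph{Part (c).} We perturb the covariance in a way that leaves Hansen's bound unchanged but cannot be learned from $N$ subjects. Divide the blocks into consecutive runs with lengths between $\lfloor\epsilon N/2\rfloor$ and $\epsilon N$. For a run of length $m$, define a linear map as follows. Take $m-1$ orthonormal contrasts of the $\eta$-coordinates of the run. Multiply them by a $(d+1)m\times(m-1)$ matrix with independent $\cN(0,1/m)$ entries, and place the result in the $\gamma$-coordinates of the run. Let $F$ be the sum of independent such maps over a chosen set of runs, and put $\Omega=(I+F)(I+F)^\top$.

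We have $F^2=0$, and $F$ vanishes on $\cL$. Hence $\Omega^{-1}=(I-F)^\top(I-F)$ and $\tilde R^\top\Omega^{-1}\tilde R=\tilde R^\top\tilde R$. So $\Sigma$ is the orthogonal projector $\Pi$ onto $\cL$, whatever $F$ is.

A standard Gaussian $m_1\times m_2$ matrix has norm above $\sqrt{m_1}+\sqrt{m_2}+s$ with probability at most $e^{-s^2/2}$. Each map therefore has norm at most $\sqrt{d+1}+2$, except with probability $e^{-m/2}$. When all the maps obey this bound, the eigenvalues of $\Omega$ are bounded above and below in terms of $d$. Different runs are independent, so (A1)--(A4) then hold with $\rho=0$.

Set $\eta=0$, condition on the $\eta$-coordinates of all the data, and integrate out $F$. For a chosen run, let $S$ be the observed $N\times(m-1)$ matrix of contrasts. Its entries are independent standard normal. Put $\Gamma=SS^\top/m$. The $N$ observations of a $\gamma$-coordinate in this run have a common mean and covariance $I+\Gamma$, and different coordinates are independent. The information for that mean is
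\[
\mathbf 1^\top(I+\Gamma)^{-1}\mathbf 1\le N-\frac{\mathbf 1^\top\Gamma\mathbf 1}{1+\|\Gamma\|}\le(1-c_1)N ,
\]
where $c_1>0$ depends on $\epsilon$. The last inequality fails with probability at most $Ce^{-cN}$, because $\mathbf 1^\top\Gamma\mathbf 1/N\sim\chi^2_{m-1}/m$ and $\|\Gamma\|\le C$ outside an event of that probability. Coordinates outside the chosen runs have information $N$.

For the first claim, choose only the first run. Let $\theta_0=\zeta\,\Pi a_0/\sigma(a_0)$ with $\zeta\sim\cN(0,\Lambda/N)$, so that $\beta(0)=\zeta\sigma(a_0)$. The unit vector $\Pi a_0/\sigma(a_0)$ has entry $\sigma(a_0)$ in the coordinate of $\beta(0)$. The posterior of $\zeta$ is Gaussian. With probability tending to one, its precision is at most $N\{1-c_1\sigma^2(a_0)+1/\Lambda\}$. By \eqref{eq:sizes}, $\sigma(a_0)$ is bounded away from zero, and the claim follows on taking $\Lambda$ large.

For the second claim, choose all runs. Since $\log J=o(N)$, the exceptional events have total probability $o(1)$. Let $\Pi_0$ be the orthogonal projector onto $\cL_0$, and take $\theta_0\sim\cN(0,\Lambda\Pi_0/N)$ with $\Lambda=2/c_1$. As in part (a), $\max_j|\theta_{j0}|\to0$ in probability. Outside the exceptional events, the posterior covariance is at least $\Pi_0/\{N(1-c_1/2)\}$. Since $\Pi_0a_t=\Pi a_t$, the prior average of the probability in question is at most
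\[
\Pr\bigl\{\|\G\|_{1/\sigma}\le(1+c)\sqrt{1-c_1/2}\,\sqrt{2\log J}\bigr\}+o(1).
\]
For small $c$ this tends to zero, by \eqref{eq:const} and the bound $\mathrm{Var}\|\G\|_{1/\sigma}\le C$. \qed

\end{document}
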